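\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Ue}{U_{\rm eff}}
\newcommand{\Np}{N_{\rm p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\title{\bf Kondo lattice systems beyond the critical electron-phonon coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Miyao and Tominaga proved uniqueness and found the total spin of the ground state of the half-filled Kondo lattice with phonons, provided that the effective Coulomb interaction satisfies $\Ue\ge0$. We go past this threshold. For an exchange $J>0$ and a narrow polaron band, the ground state is a unique gapped singlet when $\Ue>-3J/4$, uniformly in the volume, and the constant $3/4$ is optimal. On a class of mirror-symmetric lattices it is a unique singlet at every coupling. The sign rule for spin correlations, in contrast, can fail at any negative value of $\Ue$. For $\Ue\ge0$ we remove several hypotheses of the original theorem.
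\end{abstract}

\section{Introduction}

\subsection{Background}
Rigorous work on the half-filled Kondo lattice has relied mainly on Lieb's spin reflection positivity \cite{Lieb89}. Uniqueness, total spin and signs of spin correlations were obtained in this way by Yanagisawa and Shimoi \cite{YS}, Shen \cite{Shen96} and Tsunetsugu \cite{Tsu}. Higher spins, odd lattices and the ordering of levels were treated, still without phonons, in \cite{Shen97}. Phonons were brought into the method by Freericks and Lieb \cite{FL} and by Miyao \cite{Miyao17}. For the Kondo lattice with phonons, the best result known to us is that of Miyao and Tominaga \cite{MT}; see also \cite{Miyao21}.

Their proof needs the Coulomb repulsion to dominate the phonon-induced attraction. For on-site interactions this means $|g|\le\sqrt{\omega_0U}$, and they expected the ground state to behave differently above this value. Numerical and strong-coupling studies of Kondo lattices with an attractive Hubbard term \cite{SSH,LPK} suggest, however, that the exchange can withstand some attraction. This paper shows that uniqueness and total spin do survive beyond $\sqrt{\omega_0U}$, and it locates the true threshold for narrow bands.

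\subsection{Main results}
Let $\Lambda$ and $\Omega$ be nonempty finite sets, carrying the conduction electrons and the localized spins. The Hamiltonian is
\begin{equation}
H=-\sum_{x,y,\sigma}t_{x,y}c^*_{x\sigma}c_{y\sigma}+\sum_{x,u}J_{x,u}\,\bs s_x\cdot\bs S_u+\sum_{x,y}U_{x,y}m_xm_y+\sum_{x,y}g_{x,y}n_x(b_y+b_y^*)+\omega_0\Np .
\end{equation}
Here $n_x$ and $\bs s_x$ are the electron number and spin at $x\in\Lambda$, and $m_x=n_x-1$. The spin $\bs S_u$, $u\in\Omega$, has magnitude $\ell_u\in\{\frac12,1,\dots\}$. The $b_x$ are bosons, $\Np=\sum_xb_x^*b_x$ and $\omega_0>0$. The matrix $t$ is Hermitian with zero diagonal, $J$ is real, and $U,g$ are real symmetric.

The operator $H$ acts on the states with $|\Lambda|$ conduction electrons and has compact resolvent. We write $\mathcal H_M$ for the subspace with $S^{(3)}_{\rm tot}=M$. Set
\begin{equation}
\Ue=U-\frac{g^2}{\omega_0},\qquad \mu_x=-\frac2{\omega_0}\sum_y(g^2)_{x,y},\qquad
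\alpha_{x,y}=\frac1{\omega_0}\Big(\sum_z(g_{x,z}-g_{y,z})^2\Big)^{1/2},
\end{equation}
where $g^2$ is the matrix square. We measure the polaron bandwidth by
\[
\tau=\max_{x,y}\frac{|t_{x,y}|}{\max\{1,\alpha_{x,y}\}}.
\]
We call $t$ \emph{bipartite} if there are signs $\gamma_x=\pm1$ with $\gamma_x\gamma_y=-1$ whenever $t_{x,y}\ne0$. The two sublattices are denoted by $\Lambda_1,\Lambda_2$. The \emph{on-site model} has $\Omega=\Lambda$, $\ell_u=\ell$, and matrices $J,U,g$ that are multiples of the identity. We then treat $J,U,g,\Ue$ as numbers.

\medskip\noindent{\bf Condition (A).}
\begin{description}
\item[(A.1)] $\Omega=\Lambda$, $\ell_u=\frac12$, $J_{x,u}=J_x\delta_{x,u}$, and $0<\Delta\le\min\{\omega_0,J_x\}$ for all $x$.
\item[(A.2)] Each row of $t$, $U$ and $g$ has at most $D$ nonzero entries.
\item[(A.3)] There is a $\nu\in\mathbb R$ such that, for all $m\in\{0,\pm1\}^\Lambda$,
\[
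\mathcal E(m):=\sum_{x,y}(\Ue)_{x,y}m_xm_y+\sum_x(\mu_x-\nu)m_x+\frac34\sum_xJ_xm_x^2\ \ge\ \Delta\sum_xm_x^2 .
\]
\end{description}
In the on-site model, (A.3) says $\Ue+\frac34J\ge\Delta$.

\begin{thm}\label{thmA}
For each $D\ge1$ there is a $c_D>0$ with the following property. If {\rm (A)} holds and $\tau\le c_D\Delta$, then $H$ has a unique ground state, its total spin is $0$, and the spectral gap is at least $\Delta/4$.
\end{thm}

This theorem needs neither a bipartite lattice nor constant row sums of $g$. The next one needs no small parameter.

\medskip\noindent{\bf Condition (M).}
\begin{description}
\item[(M.1)] $t$ is real and bipartite. There is an involution $r$ with $\Lambda=L\sqcup rL$ and $t_{rx,ry}=t_{x,y}$.
\item[(M.2)] For $x,y\in L$ we have $t_{x,ry}=0$ if $x\ne y$, and $\gamma_xt_{x,rx}\ge0$.
\item[(M.3)] Starting from $L_0=\{x\in L:t_{x,rx}\ne0\}$, one can enlarge $L_0$ to $L$ one site at a time, as follows. The added site has a nonempty set of neighbors in the current $L_0$, and no other site of $L\setminus L_0$ has the same set.
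\end{description}

\begin{thm}\label{thmM}
Assume {\rm (M)} and consider the on-site model with any $\ell$ and any $J\ne0$. For all $U,g\in\mathbb R$ and $\omega_0>0$, the ground state of $H$ is unique and has total spin $0$. It satisfies $\langle s_x^+s_{rx}^-\rangle<0$ and $\langle S_x^+S_{rx}^-\rangle<0$ for all $x\in L$.
\end{thm}

The third result concerns the regime of \cite{MT}. Call $x\in\Lambda$ \emph{coupled} if $J_{x,u}\ne0$ for some $u$. Call $f\in\mathbb R^\Lambda$ \emph{neutral} if $\sum_xf_x=0$.

\medskip\noindent{\bf Condition (P).}
\begin{description}
\item[(P.1)] $t$ is bipartite. For each $u\in\Omega$ some $J_{x,u}$ is nonzero, and there is a sign $\gamma_u$ with $\gamma_x\gamma_uJ_{x,u}\le0$ for all $x$.
\item[(P.2)] $\mu_x$ is independent of $x$, and $\langle f,\Ue f\rangle\ge0$ for neutral $f$.
\item[(P.3)] The matrices $t$, $|x\rangle\langle x|$ ($x$ coupled) and $\diag(Uf)$ ($f$ neutral) have no common invariant subspace other than $0$ and $\mathbb C^\Lambda$.
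\end{description}
On a connected lattice, (P.3) holds if every site is coupled, and also if $U$ is positive definite. For $z\in\Lambda\sqcup\Omega$, let $\bs\Sigma_z$ stand for $\bs s_z$ or $\bs S_z$. Put $\ell_z=\frac12$ for $z\in\Lambda$, and
\[
S_*=\Big|\sum_{z\in\Lambda\sqcup\Omega}\gamma_z\ell_z\Big|,\qquad S_{\max}=\sum_{z\in\Lambda\sqcup\Omega}\ell_z .
\]

\begin{thm}\label{thmP}
Assume {\rm (P)}.
\begin{itemize}
\item[\rm(i)] Each nonzero $\mathcal H_M$ has a unique ground state, and its total spin is $\max\{|M|,S_*\}$. Hence the ground states of $H$ form one multiplet of spin $S_*$, and the lowest energy at spin $S$ is strictly increasing for $S\ge S_*$.
\item[\rm(ii)] If $|M|<S_{\max}$, this state obeys the sign rule $\gamma_z\gamma_{z'}\langle\Sigma_z^+\Sigma_{z'}^-\rangle>0$ for all $z,z'\in\Lambda\sqcup\Omega$.
\end{itemize}
\end{thm}

For comparison, here is the earlier result in the same notation.

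\begin{thm}[Miyao--Tominaga \cite{MT}]\label{thmMT}
Let $t$ be real, connected and bipartite, let $\ell_u=\frac12$, and let $|\Lambda|$ and $|\Omega|$ be even. Suppose that each localized spin couples to exactly one sublattice, with one sign, and that every site is coupled. Suppose that $g$ has constant row sums and $\Ue\ge0$. Then the ground state in $\mathcal H_0$ is unique and obeys the sign rule within $\Lambda$ and within $\Omega$. If all $J_{x,u}$ have the same sign, its total spin is $S_*$.
\end{thm}

Theorem \ref{thmP} contains Theorem \ref{thmMT}, while Theorems \ref{thmA} and \ref{thmM} reach negative $\Ue$. The last result shows how far such extensions can go. Put
\[
U_*=-\tfrac34J\quad(J>0),\qquad U_*=-\tfrac14|J|\quad(J<0).
\]

\begin{thm}\label{thmS}
Consider the on-site model with $\ell=\frac12$, $J\ne0$ and $|\Lambda|$ even.
\begin{itemize}
\item[\rm(i)] Let $J>0$ and $\Ue=U_*-\delta$ with $\delta>0$. Assume {\rm (A.2)} and $8D\tau\le\omega_0$. If the ground state is unique, the gap is at most $4DJ\tau/\delta$.
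\item[\rm(ii)] Fix a real, connected, bipartite $t$ and all other parameters, and use the hopping $\varepsilon t$. If $\Ue<U_*$, then for small $\varepsilon>0$ the ground state in $\mathcal H_0$ is unique and has spin $\frac12\big||\Lambda_1|-|\Lambda_2|\big|$. If $\Ue>U_*$, it is unique for small $\varepsilon>0$ and has spin $S_*$. Here $S_*=0$ for $J>0$, and $S_*=\big||\Lambda_1|-|\Lambda_2|\big|$ for $J<0$.
\item[\rm(iii)] Fix any $J\ne0$, any $U\ge0$ and any negative value of $\Ue$. There are $t,g,\omega_0$ giving this value for which $\langle s_1^+s_3^-\rangle<0$ in the ground state of the open chain with four sites. Thus the sign rule fails.
\end{itemize}
\end{thm}

\begin{rem}
The assumption that every site is coupled is not listed in \cite{MT}, but it is used in Section 3.5 there. Some such assumption is needed. Take a star with three leaves, $U=g=0$, and two spins coupled to the center. Two orbitals of zero energy decouple, and the ground state is degenerate. Degeneracy in depleted Kondo lattices is also noted in \cite{TSP}. Condition (P.3) excludes it.
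\end{rem}

\subsection{Examples}
\subsubsection*{Example 1}
Take the on-site model with $\ell=\frac12$ and $J>0$ on a connected subset of $\mathbb Z^d$, with nearest-neighbor hopping $t\neq0$. Theorem \ref{thmA} applies when
\[
|t|\le c_{2d}\max\{1,\sqrt2|g|/\omega_0\}\,\min\{\omega_0,\ J,\ \Ue+\tfrac34J\}.
\]
Fix arbitrary $t,J,\omega_0$ and $\delta>0$, and let $U$ be large, independently of the volume. By Theorems \ref{thmA} and \ref{thmP}, the ground state is a unique singlet whenever
\[
g^2/\omega_0\le U+\tfrac34J-\delta .
\]
In the part of this range with $g^2/\omega_0\ge U$, the gap stays bounded below. For $g^2/\omega_0\ge U+\frac34J+\delta$ and even $|\Lambda|$, the difference of the two lowest eigenvalues is $O(U^{-1/2})$, by Theorem \ref{thmS}(i).

\subsubsection*{Example 2}
Condition (M) holds for the following lattices:
\begin{itemize}
\item uniform open chains of even length, and uniform rings of length $4k+2$;
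\item honeycomb cylinders made of an even number of zigzag rings, each of length at least six;
\item mirror-symmetric boxes in $\mathbb Z^d$, cut through bonds, with flux $\pi$ through the plaquettes that the mirror cuts.
\end{itemize}
To check (M.3), add at each step a site that is the only new neighbor of one site of $L_0$, or the only common neighbor of two. On the rings, any two sites at odd distance are mirror images. The signs in Theorem \ref{thmM} therefore hold at all odd distances, for every $g$.

\subsection{Organization}
Section \ref{secPre} collects three tools. Theorems \ref{thmA}, \ref{thmM}, \ref{thmP} and \ref{thmS} are proved in Sections \ref{secA}, \ref{secM}, \ref{secP} and \ref{secS}, respectively. Section \ref{secD} states what remains open.

\section{Preliminaries}\label{secPre}

\subsection{The Lang--Firsov transformation}
Let $q_x=(b_x+b_x^*)/\sqrt2$, and put
\[
\theta(q)=\sqrt2\,\omega_0^{-1}gq,\qquad t_{x,y}(q)=t_{x,y}e^{i(\theta_x(q)-\theta_y(q))}.
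\]
Apply the Lang--Firsov shift $b_y\mapsto b_y-\omega_0^{-1}\sum_xg_{x,y}n_x$ and then conjugate by $e^{i\pi\Np/2}$, as in \cite[Section 3.3]{MT}. Up to a constant, $H$ becomes
\begin{equation}\label{LF}
\widetilde H=-\sum_{x,y,\sigma}t_{x,y}(q)c^*_{x\sigma}c_{y\sigma}+\sum_{x,u}J_{x,u}\bs s_x\cdot\bs S_u+\sum_{x,y}(\Ue)_{x,y}m_xm_y+\sum_x\mu_xm_x+\omega_0\Np .
\end{equation}
The transformation commutes with every $n_x$ and every spin operator.

\subsection{Fermionic states as matrices}
Let $a_i$ be the annihilation operators on a finite-dimensional Fock space $\mathcal F$, and let $\Pi$ be the parity. On the Hilbert--Schmidt space $\mathscr I_2(\mathcal F)$, define
\[
\mathsf c_iW=a_iW,\qquad \mathsf d_iW=\Pi W\Pi a_i^* .
\]
Then $\mathsf d_i^*W=\Pi Wa_i\Pi$. The operators $\mathsf c_i,\mathsf d_i$ satisfy the canonical anticommutation relations, and the representation is irreducible by a dimension count. We shall use
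\begin{equation}\label{cd}
\mathsf d_i\mathsf d_j^*W=W(\delta_{i,j}-a_i^*a_j),\qquad \mathsf c_i\mathsf d_iW=(a_i\Pi)W(a_i\Pi)^* .
\end{equation}

\subsection{A criterion for uniqueness}
The following argument is standard \cite{Faris,Lieb89}. The Hilbert space is either $\mathscr I_2(\mathcal K)$, or an $L^2$ space of functions with values in a unital $*$-algebra of matrices. In the second case, positivity and injectivity are meant almost everywhere.

\begin{Lemma}\label{PF}
Let $\mathsf HW=\mathsf H_0W-\sum_AAWA^*$, with finitely many bounded $A$, be self-adjoint and bounded below, with compact resolvent. Suppose that $e^{-\beta\mathsf H_0}$ preserves positivity for all $\beta\ge0$. If every nonzero ground state $W\ge0$ is injective, then the ground state is unique, and it can be chosen positive and injective.
\end{Lemma}
\begin{proof}
By the Dyson series, $e^{-\mathsf H}$ preserves positivity. It therefore commutes with $W\mapsto W^*$, so the ground space has an orthonormal basis of Hermitian elements. For such an element $W=W_+-W_-$,
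\[
\langle|W|,e^{-\mathsf H}|W|\rangle-\langle W,e^{-\mathsf H}W\rangle=4\langle W_+,e^{-\mathsf H}W_-\rangle\ge0 .
\]
Hence $|W|$ and $W_\pm$ belong to the ground space. Since $W_+W_-=0$, one of $W_\pm$ vanishes. Two positive injective elements cannot be orthogonal.
\end{proof}

\section{The Kondo insulator with an attractive effective interaction}\label{secA}

\subsection{Strategy}
We prove Theorem \ref{thmA}, in units where $\Delta=1$. The hopping need not be small in norm, but it is small as a form relative to the phonon energy. This lets us follow Yarotsky's expansion \cite{Yar}, which builds on \cite{KT}. His theorem concerns translation-invariant spin systems, so we give the argument for our fermionic setting in full.

Until the last step we allow all electron numbers. Let $P_x^{\rm t}$ project onto the triplet at $x$. Then $\bs s_x\cdot\bs S_x=\frac34(m_x^2-1)+P_x^{\rm t}$. Up to a constant, $\widetilde H-\nu\sum_xm_x$ is therefore
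\[
\widehat H=H_0+\sum_\lambda v_\lambda,\qquad H_0=\mathcal E(m)+\sum_xJ_xP_x^{\rm t}+\omega_0\Np ,
\]
where $v_\lambda$ is the hopping term in \eqref{LF} on the bond $\lambda=\{x,y\}$. By (A),
\[
H_0\ge\sum_xk_x,\qquad k_x=m_x^2+P_x^{\rm t}+b_x^*b_x .
\]
On the site $x$, the kernel of $k_x$ is spanned by the Kondo singlet with no phonon. Let $P_x$ project onto it.

The operator $v_\lambda$ acts on $X_\lambda=\{x,y\}\cup\{z:g_{x,z}\ne g_{y,z}\}$. We have $|X_\lambda|\le2D+2$, and each site lies in at most $D'=D(D+1)$ of these sets. Call two distinct sites \emph{adjacent} if they lie in a common $X_\lambda$ or are joined by a nonzero entry of $\Ue$. The degree of this graph is bounded in terms of $D$.

\subsection{Basic estimates}
\begin{Lemma}\label{form}
As quadratic forms, $\pm v_\lambda\le8\tau\big(1+\sum_{z\in X_\lambda}b_z^*b_z\big)$.
\end{Lemma}
\begin{proof}
Write $\alpha=\alpha_{x,y}$. If $\alpha\le1$, use $\|v_\lambda\|\le4|t_{x,y}|$. Otherwise $\theta_x-\theta_y=\alpha(B+B^*)$ for a normalized boson mode $B$ supported in $X_\lambda$. The operator $Y=e^{i\alpha(B+B^*)}\sum_\sigma c_{x\sigma}^*c_{y\sigma}$ satisfies $\|Y\|\le2$ and $[B,Y]=i\alpha Y$. Hence
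\[
\alpha|\langle\psi,Y\psi\rangle|\le2\|\psi\|\big(\|B^*\psi\|+\|B\psi\|\big)\le4\langle\psi,(1+B^*B)\psi\rangle .
\]
Now use $v_\lambda=-t_{x,y}Y+\text{h.c.}$ and $B^*B\le\sum_{z\in X_\lambda}b_z^*b_z$.
\end{proof}

Fix $\beta>0$. For a set $I$ of bonds, let $X_I=\bigcup_{\lambda\in I}X_\lambda$. For $X\subset\Lambda$, define
\begin{gather*}
F_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\beta(H_0+\sum_{\lambda\in I'}v_\lambda)},\qquad
Q_{I,X}=\prod_{y\in X\setminus X_I}(1-P_y)\prod_{z\notin X}P_z,\\
T_X=\sum_{I:\,X_I\subset X}F_IQ_{I,X}.
\end{gather*}
By inclusion--exclusion, $e^{-\beta\widehat H}=\sum_XT_X$. The one-site trace of $e^{-\beta k_x/2}$ is $1+\zeta$, where $\zeta=8/(e^{\beta/2}-1)$.

\begin{Lemma}\label{TX}
Let $\zeta\le1$. There is a $c=c(D,\beta)>0$ such that $\tau\le c$ implies $\|T_X\|_1\le(2^D\zeta)^{|X|}$.
\end{Lemma}
\begin{proof}
Put $R=1/(16D'c)$, with $c$ so small that $R>1$. Let $H(\eta)=H_0+\sum_{\lambda\in I}\eta_\lambda v_\lambda$ for complex $|\eta_\lambda|\le R$. Lemma \ref{form} gives
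\[
\operatorname{Re}H(\eta)\ge\tfrac12\sum_xk_x-|I| .
\]
For self-adjoint $A$ and bounded self-adjoint $B$, the Trotter formula and H\"older's inequality give $\|e^{-\beta(A+iB)}\|_1\le\Tr e^{-\beta A}$. We apply this on the range of $Q_{I,X}$, which reduces $H(\eta)$ and each $k_x$:
\[
\|e^{-\beta H(\eta)}Q_{I,X}\|_1\le e^{\beta|I|}(1+\zeta)^{|X_I|}\zeta^{|X\setminus X_I|}.
\]
Cauchy's formula gives
\[
F_I=\oint_{|\eta_\lambda|=R}e^{-\beta H(\eta)}\prod_{\lambda\in I}\frac{d\eta_\lambda}{2\pi i\,\eta_\lambda(\eta_\lambda-1)} .
\]
Therefore $\|F_IQ_{I,X}\|_1\le\big[e^\beta2^{2D+2}/(R-1)\big]^{|I|}\zeta^{|X\setminus X_I|}$. Choose $c$ so that the bracket is at most $\zeta^{2D+2}$. The bound is then at most $\zeta^{|X|}$, and there are at most $2^{D|X|}$ sets $I$.
\end{proof}

\subsection{Factorization}
For $n\ge3$, regard $\bs X=(X_1,\dots,X_n)$ as a subset of $\Lambda\times\mathbb Z_n$. Join adjacent sites within each layer, and join $(x,j)$ to $(x,j\pm1)$. Then
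\[
Z_n:=\Tr e^{-n\beta\widehat H}=\sum_{\bs X}w(\bs X),\qquad w(\bs X)=\Tr\,T_{X_1}\cdots T_{X_n},\qquad |w(\bs X)|\le(2^D\zeta)^{|\bs X|}.
\]

\begin{Lemma}
The weight $w(\bs X)$ is the product of the weights of the connected components of $\bs X$.
\end{Lemma}
\begin{proof}
Let $\xi$ be a unit vector in the range of $\prod_xP_x$, and let $\mathcal G_X$ be the range of $\prod_{z\notin X}P_z$. We have $T_X=\Theta_X\prod_{z\notin X}P_z$, where $\Theta_X$ is localized in $X$ and is even in the fermion operators. If $A$ and $B$ are disjoint and nonadjacent, then $\Theta_{A\cup B}=\Theta_A\Theta_B$.

For disjoint $A,B$ and operators $F,G$ localized in them, consider the map
\[
\mathcal G_A\otimes\mathcal G_B\ni F\xi\otimes G\xi\longmapsto FG\xi\in\mathcal G_{A\cup B}.
\]
It is unitary, because $\xi$ is a product state in which odd operators have zero expectation. It is compatible with shrinking $A$ and $B$. It carries $\Theta_A\otimes\Theta_B$ to $\Theta_A\Theta_B$, because the even operator $\Theta_B$ commutes with $F$.

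Now $w(\bs X)$ is the trace of the product of the compressions
\[
\Theta_{X_j}:\mathcal G_{X_j\cap X_{j+1}}\to\mathcal G_{X_{j-1}\cap X_j}.
\]
Suppose that $\bs X=\bs A\sqcup\bs B$ with no edge between the two parts. Then $X_j\cap X_{j+1}=(A_j\cap A_{j+1})\sqcup(B_j\cap B_{j+1})$. Each compression is a tensor product, and so $w(\bs X)=w(\bs A)w(\bs B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Call the nonempty connected subsets of $\Lambda\times\mathbb Z_n$ polymers, and write $Y\not\sim Y'$ if $Y\cup Y'$ is connected. We use the theorem of Koteck\'y and Preiss \cite{KP}. Suppose that $\kappa\ge0$ and
\begin{equation}\label{KP}
\sum_{Y'\not\sim Y}|w(Y')|e^{(1+\kappa)|Y'|}\le|Y|\qquad\text{for every polymer }Y.
\end{equation}
Then $\log Z_n=\sum_C\phi(C)$, where $C$ runs over clusters, that is, sets of polymers connected under $\not\sim$. The number $\phi(C)$ depends only on the weights and the relation $\not\sim$ within $C$. With $\|C\|=\sum_{Y'\in C}|Y'|$, one has
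\[
\sum_{C\not\sim Y}|\phi(C)|e^{\kappa\|C\|}\le|Y|.
\]

Take $\kappa=\beta/4$. The number of polymers of size $k$ through a given point is at most $C_D^k$, and $\zeta e^{\beta/4}\to0$ as $\beta\to\infty$. So \eqref{KP} holds for some $\beta$ depending only on $D$. Lemma \ref{TX} then fixes $c_D$.

Clusters with $\|C\|\ge n$ contribute at most $n|\Lambda|e^{-\beta n/4}$. A cluster with $\|C\|<n$ misses a layer, and $T_\emptyset=|\xi\rangle\langle\xi|$. It is thus a cluster of $\Lambda\times\mathbb Z$ whose weight does not depend on $n$, and it has $n$ distinct time translates. These clusters contribute $nf_n$, and the same tail bound gives $|f_{n'}-f_n|\le|\Lambda|e^{-\beta n/4}$ for $n'>n$.

Put $f=\operatorname{Re}\lim_nf_n$, and let $E_0\le E_1\le\cdots$ be the eigenvalues of $\widehat H$. At fixed $\Lambda$ we obtain
\[
\sum_je^{-n(\beta E_j+f)}=1+O\big(ne^{-\beta n/4}\big)\qquad(n\to\infty).
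\]
Hence $\beta E_0=-f$, the eigenvalue $E_0$ is simple, and $E_1-E_0\ge1/4$.

By rotation invariance, the ground state is a singlet. The same conclusions hold for the hopping $st$, $0\le s\le1$. The electron number of the ground state is continuous in $s$ and equals $|\Lambda|$ at $s=0$. So the ground state is half-filled. \qed

\section{Arbitrary couplings on mirror-symmetric lattices}\label{secM}

\subsection{The matrix representation}
We prove Theorem \ref{thmM} by reflecting in space instead of spin. This reflection comes from work on the flux phase and the Peierls instability \cite{Lieb94,LN,MN}. Its use to find singlet ground states follows Lieb and Schupp \cite{LS}. The additional step needed here is irreducibility in the presence of localized spins and phonons. If $g=0$ the phonons decouple, and we omit them throughout this section.

At half-filling, the shift $b_x\mapsto b_x-g/\omega_0$ replaces $n_x$ by $m_x$ in the phonon coupling, up to a constant. Call the resulting operator $H^\circ$, and let it act on all electron numbers. Let $\mathcal K$ be the space of electrons, spins and phonons on $L$, and let $H_L$ be the part of $H^\circ$ inside $L$.

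Represent the whole system on $\mathscr I_2(\mathcal K)$. Operators on $L$ act by left multiplication. For $x\in L$, set
\[
c_{rx,\sigma}=-\gamma_x\mathsf d_{x\sigma}^*,\qquad \bs S_{rx}W=-W\bs S_x,\qquad b_{rx}W=-Wb_x^* .
\]
By \eqref{cd}, $m_{rx}W=-Wm_x$ and $\bs s_{rx}W=-W\bs s_x$. Also $c^*_{rx,\sigma}c_{x\sigma}=\gamma_x\mathsf c_{x\sigma}\mathsf d_{x\sigma}$. Conditions (M.1) and (M.2) now give
\begin{equation}\label{mirror}
H^\circ W=H_LW+WH_L-\mathcal VW,\qquad
\mathcal VW=\sum_{x\in L,\,\sigma}|t_{x,rx}|\big(A_{x\sigma}WA_{x\sigma}^*+A_{x\sigma}^*WA_{x\sigma}\big),
\end{equation}
where $A_{x\sigma}=a_{x\sigma}\Pi$. The $A_{x\sigma}$ are again canonical fermions, with $A_i^*A_j=a_i^*a_j$. We may therefore write $H_L$ in terms of them.

\subsection{Irreducibility}
\begin{Lemma}\label{irrM}
An orthogonal projection $P$ on $\mathcal K$ that commutes with $e^{-H_L}$, and with $A_{x\sigma}$ whenever $t_{x,rx}\ne0$, equals $0$ or $1$.
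\end{Lemma}
\begin{proof}
The projection preserves $\mathcal D=\operatorname{dom}H_L=\operatorname{dom}\Np$ and commutes with $H_L$ there. Let $\mathfrak A$ be the $*$-algebra of operators on the finite-dimensional electron-spin factor that commute with $P$. Suppose that $A_{x\sigma}\in\mathfrak A$ for all $x\in L_0$, and let $y$ be the next site in (M.3). We show that $A_{y\sigma}\in\mathfrak A$.

For real $\varphi$, write $A_\sigma(\varphi)=\sum_z\varphi(z)A_{z\sigma}$. For $x\in L_0$, the operator $H_L-(-1)^{n_x}H_L(-1)^{n_x}$ is twice the sum of the hopping terms at $x$. It lies in $\mathfrak A$. Commute it with $A_{x\sigma}$ and subtract the terms on $L_0$. This gives
\[
A_\sigma(\varphi_x)\in\mathfrak A,\qquad \varphi_x(z)=t_{x,z}1_{L\setminus L_0}(z).
\]
By (M.3), the map $z\mapsto(\varphi_x(z)^2)_{x\in L_0}$ takes at $y$ a nonzero value that it takes nowhere else. So $\delta_y$ is a polynomial without constant term in the functions $\varphi_x^2$.

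A direct computation on $\mathcal D$ gives
\begin{equation}\label{double}
G(\varphi):=\big\{[A_\up(\varphi),H_L],A_\down(\varphi)^*\big\}=\sum_z\varphi(z)^2\Big(\frac J2S_z^--2Us_z^-\Big).
\end{equation}
Indeed, the hopping and phonon terms of the commutator are linear in $A_\up$ and drop out. Thus $G(\varphi_x)\in\mathfrak A$. The computation can be made with any spin axis, so all three components of $\sum_z\varphi_x(z)^2(\frac J2\bs S_z-2U\bs s_z)$ lie in $\mathfrak A$.

\emph{Case $U\ne0$.} We have $[A_\down(\chi),G(\varphi_x)]=-2UA_\up(\varphi_x^2\chi)$, and the analogous identity holds with $G(\varphi_x)^*$ and the spins exchanged. The space of $\chi$ with $A_\up(\chi),A_\down(\chi)\in\mathfrak A$ is therefore stable under multiplication by each $\varphi_x^2$, and hence by $\delta_y$. Choosing $x$ with $\varphi_x(y)\ne0$ gives $A_{y\sigma}\in\mathfrak A$.

\emph{Case $U=0$.} By the spin commutation relations, the functions $f$ for which all components of $\sum_zf(z)\bs S_z$ lie in $\mathfrak A$ form an algebra. It contains each $\varphi_x^2$, so $\mathfrak A$ contains the full matrix algebra of the spin $\bs S_y$. It also contains
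\[
\sum_j\big[S_y^{(j)},[S_y^{(j)},H_L]\big]=2J\bs s_y\cdot\bs S_y .
\]
Multiplying by $S_y^{(j)}$ and taking the partial trace over that spin gives $s_y^{(j)}\in\mathfrak A$. Commuting $s_y^\pm$ with $A_\sigma(\varphi_x)$ gives $A_{y\up},A_{y\down}\in\mathfrak A$.

By induction, $\mathfrak A$ contains all fermion operators. By \eqref{double} with $\varphi=\delta_z$, it contains all localized spins. Hence $P=1\otimes P'$, with $P'$ acting on the phonons.

Take expectations of $H_L$ in electron-spin states of definite occupation. This shows that $P'$ commutes on $\mathcal D$ with $\omega_0\Np+\sqrt2g\sum_xm_xq_x$ for every $m\in\{0,\pm1\}^L$. So it commutes with $\Np$ and with each $q_x$. One of $P'$ and $1-P'$ fixes the vacuum, and hence fixes all polynomials in $q$ times the vacuum. These vectors are dense.
\end{proof}

\subsection{Proof of Theorem \ref{thmM}}
Let $W\ge0$ be a nonzero ground state of $H^\circ$, with energy $E$. By \eqref{mirror} and Duhamel's formula,
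\[
e^{-E}W=e^{-H_L}We^{-H_L}+\int_0^1e^{-(1-s)E}\,e^{-sH_L}(\mathcal VW)e^{-sH_L}\,ds .
\]
Take the expectation in $v\in\ker W$. Every term is nonnegative, so every term vanishes. The first term gives $e^{-H_L}v\in\ker W$. The integrand at $s=0$ gives $A_{x\sigma}v,A^*_{x\sigma}v\in\ker W$ whenever $t_{x,rx}\ne0$. By Lemma \ref{irrM}, $\ker W=0$. By Lemma \ref{PF}, the ground state is unique.

The total spin and $\sum_{x\in\Lambda}m_x$ act as commutators with the corresponding operators on $L$. They annihilate $1\otimes|0\rangle\langle0|$, where $|0\rangle$ is the phonon vacuum. This vector has positive overlap with $W$, so $W$ is a half-filled singlet. Finally,
\[
\langle s_x^+s_{rx}^-\rangle=-\|W^{1/2}s_x^+W^{1/2}\|_2^2<0,
\]
and the same holds for $S_x^+$. \qed

\section{Nonnegative effective interactions}\label{secP}

\subsection{The matrix representation}
We prove Theorem \ref{thmP}. Let $\mathcal F$ be the spinless Fock space on $\Lambda$, and put $\mathsf n_x=a_x^*a_x$. Set $c_{x\up}=\mathsf c_x$ and $c_{x\down}=-\gamma_x\mathsf d_x^*$. Half-filling means that $W$ commutes with $\sum_x\mathsf n_x$. For such $W$, \eqref{cd} gives
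\begin{equation}\label{spinrep}
m_xW=[\mathsf n_x,W],\qquad s_x^{(3)}W=\tfrac12\{\mathsf n_x-\tfrac12,W\},\qquad s_x^-W=\gamma_xa_xWa_x^* .
\end{equation}

Let $|\rho\rangle$ be the joint eigenvectors of the $S_u^{(3)}$, with eigenvalues $\rho_u$. Choose their phases so that each $\gamma_uS_u^-$ has nonnegative entries. Identify $\sum_\rho W_\rho\otimes|\rho\rangle$ with the block-diagonal matrix $\sum_\rho W_\rho\otimes|\rho\rangle\langle\rho|$. Let $B_u$ be the entrywise square root of $\gamma_uS_u^-$, and let $B_x=a_x$. For all $z\in\Lambda\sqcup\Omega$,
\begin{equation}\label{Bz}
\Sigma_z^-W=\gamma_zB_zWB_z^*,\qquad \Sigma_z^+W=\gamma_zB_z^*WB_z .
\end{equation}
A vector of $\mathcal H_M$ is now an $L^2$ function $W(q)$. Its values are block-diagonal matrices on the space $\mathcal K_M$ defined by $\sum_x(\mathsf n_x-\frac12)+\sum_u\rho_u=M$.

By (P.2), the compression of $\Ue$ to neutral vectors is $\sum_j|f_j\rangle\langle f_j|$ with real $f_j$. Write $d\Gamma(h)=\sum_{x,y}h_{x,y}a_x^*a_y$ and $F_j=d\Gamma(\diag f_j)$. The term $\sum_x\mu_xm_x$ vanishes. Using (P.1), we can write \eqref{LF} as
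\begin{gather}
\widetilde HW=\frac{\omega_0}2\big(-\nabla^2+|q|^2-|\Lambda|\big)W+K(q)W+WK(q)-\sum_{A\in\mathcal A}AWA^*,\label{elliptic}\\
K(q)=-d\Gamma(t(q))+\frac12\sum_{x,u}J_{x,u}\big(\mathsf n_x-\tfrac12\big)\rho_u+\sum_jF_j^2 .\notag
\end{gather}
The family $\mathcal A$ consists of the operators $\sqrt{|J_{x,u}|/2}\,B_x^*B_u$, their adjoints, and the operators $\sqrt2F_j$. By the Trotter formula, the first three terms in \eqref{elliptic} generate a positivity preserving semigroup.

\subsection{The kernel of a positive ground state}
Let $W\ge0$ be a nonzero ground state in $\mathcal H_M$. Solutions of linear elliptic systems with analytic coefficients are analytic \cite{MoNi}, so $W(q)$ is real analytic. Let $O$ be an open ball on which its rank is maximal. Let $P(q)$ project onto $\ker W(q)$; it is smooth on $O$. The next argument is modeled on Hamilton's strong maximum principle for tensors \cite{Ham}.

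\begin{Lemma}
The projection $P$ is constant on $O$. It commutes with all $A\in\mathcal A$, all $\rho_u$, and all $K(q)$ with $q\in O$.
\end{Lemma}
\begin{proof}
Fix $q_0\in O$ and $v\in\ker W(q_0)$. The function $h(q)=\langle v,W(q)v\rangle$ is nonnegative and vanishes at $q_0$. The eigenvalue equation gives
\[
\frac{\omega_0}2\nabla^2h(q_0)+\sum_A\langle A^*v,W(q_0)A^*v\rangle=0 .
\]
All terms are nonnegative. So $A^*v\in\ker W(q_0)$, and the Hessian of $h$ at $q_0$ vanishes. Then
\[
\|W(q)v\|^2\le\|W(q)\|\,h(q)=O(|q-q_0|^3),
\]
which gives $\partial_xW(q_0)v=0$ for every $x$.

Thus $(\partial_xW)P=0$ on $O$. Differentiating $WP=0$ yields $(1-P)\partial_xP=0$. Together with its adjoint and $P(\partial_xP)P=0$, this gives $\partial_xP=0$.

Multiply the eigenvalue equation on the right by the constant matrix $P$. What remains is $W(q)K(q)P=0$. The range of $P$ is therefore invariant under the self-adjoint $K(q)$ and under the $*$-closed family $\mathcal A$. Finally, $P$ is block diagonal because $W$ is.
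\end{proof}

\begin{Lemma}\label{Pzero}
We have $P=0$.
\end{Lemma}
\begin{proof}
Let $J_{x,u}\ne0$ and $A=B_x^*B_u$. On each block $\rho$, the operators $A^*A$ and $AA^*$ are multiples of $1-\mathsf n_x$ and $\mathsf n_x$, and at least one of the two coefficients is nonzero. So $P$ commutes with $\mathsf n_x$ for every coupled $x$. It then commutes with $d\Gamma(t(q))$ for $q\in O$, and by analyticity for all $q$.

Let $\mathfrak g$ be the complex Lie algebra generated by all $t(q)$, all $\diag f_j$, and the $|x\rangle\langle x|$ with $x$ coupled. Then $P$ commutes with $d\Gamma(\mathfrak g)$. Fix a coupled $x$, and put
\[
p=|x\rangle\langle x|,\qquad V=\{\varphi\in\mathbb C^\Lambda:|\varphi\rangle\langle x|\in\mathfrak g\}\ne0 .
\]
For $h\in\mathfrak g$, the matrix $(1-p)hp$ is a polynomial in $\operatorname{ad}p$ applied to $h$. Hence $hp\in\mathfrak g$. Applying this to $[h,|\varphi\rangle\langle x|]$ shows that $hV\subset V$.

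Conjugation by $e^{i\diag\theta(q)}$ permutes the generators of $\mathfrak g$. So $V$ is also invariant under $\diag(gq)$ for all $q$. For neutral $f$, the vector $Uf=\Ue f+\omega_0^{-1}g(gf)$ is a combination of the $f_j$, a constant vector and a vector in the range of $g$. By (P.3), $V=\mathbb C^\Lambda$. Since $\mathfrak g$ is $*$-closed, the commutators $[|\varphi\rangle\langle x|,|x\rangle\langle\chi|]$ show that $\mathfrak g$ contains all matrices.

Each block is an exterior power of $\mathbb C^\Lambda$, on which $d\Gamma(\mathfrak g)$ acts irreducibly. So $P$ is $0$ or $1$ on each block. Two blocks whose labels differ by one unit in one coordinate are linked by a nonzero $A\in\mathcal A$.

The labels are the $\rho$ with $|M-\sum_u\rho_u|\le|\Lambda|/2$, and this set is connected under unit steps. Indeed, if two labels are ordered coordinatewise, any step from one toward the other is allowed. If they are not, both an upward and a downward step approach the target, and one of them is allowed. Hence $P$ is $0$ or $1$, and $W\ne0$ excludes $P=1$.
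\end{proof}

\subsection{Proof of Theorem \ref{thmP}}
By Lemma \ref{Pzero} and analyticity, $\det W(q)\ne0$ almost everywhere. Lemma \ref{PF} gives uniqueness. By \eqref{Bz},
\[
\gamma_z\gamma_{z'}\langle\Sigma_z^+\Sigma_{z'}^-\rangle=\int\big\|W(q)^{1/2}B_z^*B_{z'}W(q)^{1/2}\big\|_2^2\,dq .
\]
For $|M|<S_{\max}$, the operator $B_z^*B_{z'}$ is nonzero on $\mathcal K_M$. This proves (ii).

The electron-spin states with all $m_x=0$ are the diagonal matrices. On these, consider $\sum_{\gamma_z=1,\,\gamma_{z'}=-1}\bs\Sigma_z\cdot\bs\Sigma_{z'}$. By the Lieb--Mattis theorem \cite{LM}, its ground state in the sector $M$ is unique and has spin $\max\{|M|,S_*\}$. By \eqref{Bz} its off-diagonal elements are nonpositive, so that ground state is a nonnegative diagonal matrix. Multiplied by the phonon vacuum, it has positive overlap with $W$. Hence $W$ has the same spin.

The remaining assertions of (i) follow because every multiplet of spin $S\ge|M|$ meets $\mathcal H_M$. \qed

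\section{Optimality}\label{secS}

\subsection{Proof of (i) of Theorem \ref{thmS}}
Up to a constant, \eqref{LF} equals
\[
\delta\sum_x(1-m_x^2)+J\sum_xP_x^{\rm t}+\omega_0\Np+\sum_\lambda v_\lambda .
\]
A half-filled product state with every $m_x=\pm1$ and no phonons has energy zero. Lemma \ref{form} gives $\sum_\lambda v_\lambda\ge-4D\tau|\Lambda|-8D\tau\Np$. In the ground state $\psi$, some site therefore has $\langle1-m_x^2\rangle\le4D\tau/\delta$.

If $\psi$ is unique, it is a singlet, and the unit vector $2S_x^{(3)}\psi$ is orthogonal to it. The unitary $2S_x^{(3)}$ changes only the term $J\bs s_x\cdot\bs S_x$. This term vanishes when $m_x\neq0$, and its spectrum has width $J$. So the energy rises by at most $J\langle1-m_x^2\rangle$. \qed

\subsection{Proof of (ii) of Theorem \ref{thmS}}
Write \eqref{LF} on $\mathcal H_0$ as $H_{\rm at}+\varepsilon\sum_\lambda v_\lambda$. An empty or doubly occupied site has energy $\Ue$. A singly occupied site has lowest energy $U_*$. The case $J>0$, $\Ue>U_*$ is covered by Theorem \ref{thmA}.

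In the other cases, let $Q$ project onto the ground space of $H_{\rm at}$, with energy $E$. First-order terms vanish, and two hops return to the range of $Q$ only if they use the same bond. The second-order operator is thus
\[
H_2=-\sum_\lambda\int_0^\infty Qv_\lambda e^{-s(H_{\rm at}-E)}v_\lambda Q\,ds .
\]
If $H_2$ has a unique ground state, then so does $H$ on $\mathcal H_0$ for small $\varepsilon>0$, with the same spin. This is degenerate perturbation theory \cite[Chapters II and VII]{Kato}.

Let $J<0$ and $\Ue>U_*$. Every site is then a triplet with spin $\bs T_x$, and $\bs s_x$ compresses to $\frac12\bs T_x$. The intermediate energies do not depend on the spins. So $H_2$ is a positive multiple of $\sum_\lambda t_{x,y}^2(\bs T_x\cdot\bs T_y-1)$, and the Lieb--Mattis theorem gives the claim.

Now let $\Ue<U_*$. Every site is empty or doubly occupied, and the localized spins are free. A hop on $\{x,y\}$ requires $m_x=-m_y$. In either direction it creates the same electron singlet $\chi$ on $\{x,y\}$. The phonons contribute to the integrand the positive factor $\exp[-\alpha_{x,y}^2(1\mp e^{-s\omega_0})]$, with the lower sign when the pair is transferred.

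On singly occupied sites, write $e^{-sJ\bs s\cdot\bs S}=p_0+p_1\,\bs s\cdot\bs S$, where $p_1\ne0$ for $s>0$. Then
\[
\big\langle\chi\big|e^{-sJ(\bs s_x\cdot\bs S_x+\bs s_y\cdot\bs S_y)}\big|\chi\big\rangle=p_0^2-\tfrac14p_1^2\,\bs S_x\cdot\bs S_y ,
\]
and this operator is positive definite. It follows that
\[
H_2=-\sum_\lambda t_{x,y}^2\,1_{\{m_x=-m_y\}}\big[(\kappa_1-\kappa_2\bs S_x\cdot\bs S_y)+(\kappa_3-\kappa_4\bs S_x\cdot\bs S_y)R_{x,y}\big],
\]
where $R_{x,y}$ exchanges the two charges, all $\kappa_i>0$, and $\kappa_3>\kappa_4/4$.

Choose the basis in which each $\gamma_xS_x^-$ has nonnegative entries. The off-diagonal entries of $H_2$ are then nonpositive. The matrix is irreducible: pair transfers connect all charge configurations without changing the spins, and the spins on any bond can be exchanged once its charges differ. By the Perron--Frobenius theorem, the ground state is unique and has positive entries. It overlaps the product of a charge configuration with the nonnegative Lieb--Mattis state of the localized spins. That state has spin $\frac12\big||\Lambda_1|-|\Lambda_2|\big|$. \qed

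\subsection{Proof of (iii) of Theorem \ref{thmS}}
First consider the phonon-free operator
\[
H_{\rm el}=tT+V,\qquad V=\Ue\sum_xm_x^2+J\sum_x\bs s_x\cdot\bs S_x,
\]
where $T$ is the hopping term of unit amplitude on the chain $\{1,2,3,4\}$. In the representation \eqref{spinrep}, the unique ground state of $T$ is $W_0=|\varphi\rangle\langle\varphi|$. Here $\varphi$ is the ground state of the spinless hopping operator $K_0$, with energy $e_0$. From the orbitals $\sqrt{2/5}\sin(k\pi x/5)$, $k=1,2$, one finds in the state $\varphi$
\[
\langle\mathsf n_x\rangle=\tfrac12,\qquad\langle a_1^*a_3\rangle=0,\qquad\langle a_1^*a_2\rangle=\tfrac1{\sqrt5},\qquad\langle a_2^*a_3\rangle=\tfrac1{2\sqrt5}.
\]

Let $\mathcal R$ be the reduced resolvent of $T$ at its lowest eigenvalue. As $t\to\infty$, every normalized ground state of $H_{\rm el}$ has the form
\[
(1-t^{-1}\mathcal RV)(W_0\otimes\chi)+O(t^{-2}),
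\]
for some unit vector $\chi$ of the localized spins. We compute $\frac23\langle\bs s_1\cdot\bs s_3\rangle$. Between conduction singlets, this operator has the same matrix elements as $s_1^+s_3^-$, which acts by $W\mapsto BWB^*$ with $B=a_1^*a_3$.

The term of order zero is $|\langle\varphi,B\varphi\rangle|^2=0$. The exchange part of the first-order correction has conduction spin one, so it does not contribute at order $t^{-1}$. The Coulomb part is $t^{-1}W_1\otimes\chi$, where
\[
W_1=2\Ue\sum_x\int_0^\infty|\varphi_x(s)\rangle\langle\varphi_x(s)|\,ds,\qquad \varphi_x(s)=e^{-s(K_0-e_0)}\big(\mathsf n_x-\tfrac12\big)\varphi .
\]
Therefore
\[
\frac23\langle\bs s_1\cdot\bs s_3\rangle=\frac{2\Ue}t\sum_x\int_0^\infty\Big(|\langle\varphi,B\varphi_x(s)\rangle|^2+|\langle\varphi,B^*\varphi_x(s)\rangle|^2\Big)ds+O(t^{-2}).
\]
By Wick's rule, $\langle\varphi,B\varphi_2(0)\rangle=-1/10$, so the sum is positive. Fix $t$ so large that this expectation is negative in every ground state of $H_{\rm el}$.

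Now put $g^2=\omega_0(U-\Ue)$ and let $\omega_0\to\infty$, so that $\alpha_{x,y}\to0$. The operator $\widetilde H-H_{\rm el}-\omega_0\Np$ is uniformly bounded and tends to zero on the phonon vacuum sector. By the variational principle, $\omega_0\langle\Np\rangle$ stays bounded in the ground state of $\widetilde H$. Hence these ground states approach the finite-dimensional vacuum sector, and each limit point is a ground state of $H_{\rm el}$ times the vacuum.

By Theorem \ref{thmM}, the ground state of $\widetilde H$ is a singlet. So $\langle s_1^+s_3^-\rangle=\frac23\langle\bs s_1\cdot\bs s_3\rangle<0$ for large $\omega_0$. \qed

\section{Discussion}\label{secD}
The conclusions of \cite{MT} have different ranges of validity. For the sign rule in the on-site model, $\Ue\ge0$ is the best condition that can be stated in terms of $\Ue$ and $J$ alone. Uniqueness and the value $S_*$ persist further. On the lattices of Condition (M) they persist at every coupling. For narrow bands they persist down to $U_*$, and on unbalanced lattices the total spin changes below it.

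It is natural to conjecture that, for $\ell=\frac12$, uniqueness in $\mathcal H_0$ and total spin $S_*$ hold for all $\Ue>U_*$, on every connected bipartite lattice and for every hopping strength. We have not proved this. Outside Condition (M), our results for $\Ue<0$ require a narrow band. For $J<0$, the admissible bandwidth in Theorem \ref{thmS}(ii) may also depend on the volume.

\end{document}
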